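# A Leonard theorem for biorthogonal rational functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leonard's theorem says that self-dual orthogonal polynomials are Askey–Wilson polynomials or limits of them. We prove the analogue for infinite sequences of biorthogonal rational functions with simple poles, with no assumption on the grid. Every self-dual system is given, apart from finitely many initial terms, by a limit of balanced very-well-poised elliptic hypergeometric series. If the recurrences are irreducible, the whole system is a limit of the elliptic functions of Spiridonov and Zhedanov, up to normalization and an interchange of the first two nodes. Examples show that neither irreducibility nor the interchange can be omitted.

## 1. Introduction

### The problem and earlier results

Leonard [8] classified the orthogonal polynomials whose duals are again orthogonal polynomials. Terwilliger [16] gave an algebraic treatment, and Vinet and Zhedanov [19] treated infinite sequences on an unknown grid.

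Biorthogonal rational functions satisfy three-term recurrences of type $R_{II}$ [7, 21]. Spiridonov and Zhedanov [13, 14] found a self-dual family of them, given by the elliptic series of Frenkel and Turaev [5]. Its limits include Wilson's rational functions [20] and the Askey–Wilson polynomials. The elliptic family is expected to play the role that the Askey–Wilson family plays for polynomials (see [12]). To my knowledge, the corresponding Leonard theorem has not been proved. The closest results all assume more structure.

- Spiridonov and Zhedanov [15] show that the poles lie on an elliptic grid if a lowering divided-difference operator exists.
- Van de Bult and Rains [2] start from the elliptic family and classify its $q$-hypergeometric limits.
- Magnus [9] and Tsujimoto, Vinet and Zhedanov [17, 18] study difference operators on a given grid.
- Crampé, Groenevelt, Labriet, Morey, Vinet and Wagenaar [3] show that Leonard trios built from two $q$-Racah Leonard pairs give Wilson's functions. The Hahn case is treated in [4].

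### Definitions

Let $\mathcal P_d$ be the space of complex polynomials of degree at most $d$. An **$R_{II}$ sequence** with distinct poles $\alpha_1,\alpha_2,\dots\in\mathbb C$ is a sequence of rational functions $R_0=1,R_1,R_2,\dots$ with three properties.

- The poles of $R_n$ on $\mathbb P^1$ are exactly $\alpha_1,\dots,\alpha_n$, and they are simple.
- For $n\ge2$ there are $\ell_n^-,\ell_n^0,\ell_n^+\in\mathcal P_1$, not all zero, with
$$\ell_n^-R_{n-1}+\ell_n^0R_n+\ell_n^+R_{n+1}=0.\tag{1}$$
- For $n\ge1$, the ratio $R_{n+1}/R_n$ is not a Möbius function. This holds if $R_n$ and $R_{n+1}$ have no common zero.

Distinct poles are also assumed in [14].

A **self-dual system** consists of two $R_{II}$ sequences $R_n(z)$ and $S_s(y)$, with poles $\alpha_k$ and $\beta_k$, and two sequences of *nodes* $z_s,y_n\in\mathbb C$ such that
$$W_{ns}:=R_n(z_s)=S_s(y_n)\qquad(n,s\ge0).$$
The $z_s$ are distinct and differ from the $\alpha_k$. The $y_n$ are distinct and differ from the $\beta_k$. By Lemma 2 below, there are unique nonzero constants $C_k$ with
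$$W_{ns}=\sum_kC_k\psi_k(y_n)\phi_k(z_s),\qquad \psi_k=\prod_{j=1}^k\frac{y-y_{j-1}}{y-\beta_j},\qquad \phi_k=\prod_{j=1}^k\frac{z-z_{j-1}}{z-\alpha_j}.\tag{2}$$

Call (1) **irreducible** if, on every range $n\ge n_0$,

- it has no nonzero solution consisting of polynomials in $z$ of bounded degree, and
- its adjoint $\ell^+_{n-1}f_{n-1}+\ell^0_nf_n+\ell^-_{n+1}f_{n+1}=0$ has no nonzero solution independent of $z$.

Let $[x]$ be the Weierstrass sigma function of a lattice $\Lambda$ with $\Lambda\cap\mathbb Z=0$, and put $[x]_k=[x][x+1]\cdots[x+k-1]$. For generic parameters with $b+c+d_1+d_2+d_3+d_4=4a+2$, put
$$E_{ns}=\sum_{k\ge0}\frac{[a+2k]}{[a]}\prod_{x\in\{-n,\,b+n,\,-s,\,c+s,\,d_1,\dots,d_4\}}\frac{[x]_k}{[a+1-x]_k}.\tag{3}$$
Let $y(t)=y(-b-t)$ and $z(t)=z(-c-t)$ be elliptic functions of order two. Then (3) has the form (2), with
$$y_k=y(k),\quad \beta_k=y(-a-k),\quad z_k=z(k),\quad \alpha_k=z(-a-k).$$
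For $d_1=a$ it is the ${}_{12}V_{11}$ series of [13], and we call it a **Spiridonov–Zhedanov system**.

### The result

**Theorem.** *Let $W$ be a self-dual system.*

**(a)** *For all large $k$, the points $(y_k,y_{k+1})$ and $(\beta_k,\beta_{k+1})$ lie on one symmetric curve of bidegree $(2,2)$, and likewise for $z$ and $\alpha$. There is a sequence of series (3) whose data $(y_k,\beta_k,z_k,\alpha_k,C_{k+1}/C_k)$ converge to those of $W$ for every large $k$.*

**(b)** *Suppose both recurrences are irreducible. After possibly interchanging the labels $n=0,1$, and possibly the labels $s=0,1$, there are Spiridonov–Zhedanov systems $E^\nu$ and nonzero constants $r_n^\nu,\tilde r_s^\nu$ such that, for all $n$ and $s$,*
$$y_n^\nu\to y_n,\qquad z_s^\nu\to z_s,\qquad r_n^\nu E^\nu_{ns}\tilde r_s^\nu\to W_{ns}.$$

If no interchange is needed, then $E^\nu_{ns}\to W_{ns}$, because row $0$ and column $0$ of all these arrays consist of ones. Finite systems and repeated poles are not treated here.

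### Method

The strategy resembles that of [3]. There, overlap coefficients are expanded in a third basis, and bispectrality places the unknown operators in a finite-dimensional space of algebraic Heun operators, by a theorem of Nomura and Terwilliger [10]. Classification then becomes a finite problem.

Our third basis is $(\psi_k)$, a rational version of the split basis (compare [15, 16, 17]). We have no Leonard pair and no known grid, so we first construct a curve (§3). On it we find a six-dimensional space of Heun operators (§4). These operators deform when the curve is smoothed (§5), which handles all degenerate cases together.

## 2. Relations and the third basis

A *relation* is a finitely supported sequence $\lambda_n\in\mathcal P_1$ with $\sum\lambda_nR_n=0$.

**Lemma 1.** *Consider a nonzero relation whose support has least element $i$ and greatest element $j$.*

1. *We have $\lambda_j\propto z-\alpha_j$ and $\lambda_{j-1}\ne0$. If $j\ge2$, then $\lambda_{j-1}(\alpha_{j-1})\ne0$.*
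2. *The support has at least three elements, unless it is $\{0,1\}$.*
3. *If $i\ge1$, then $\lambda_i\propto\ell^-_{i+1}$.*
4. *If a set $J$ of $m+1\ge2$ indices carries $m$ linearly independent relations, then $J=\{0,\dots,m\}$.*

*Proof.* The pole at $\alpha_j$ forces $\lambda_j(\alpha_j)=0$. If $j\ge2$, then $\lambda_jR_j$ has a pole at $\alpha_{j-1}$, which only $\lambda_{j-1}R_{j-1}$ can cancel. This proves 1. Part 2 follows from the non-Möbius condition.

For 3, subtract multiples of (1) for $n=j-1,\dots,i+1$ until the support lies in $\{i,i+1\}$. The result is zero by 2, and only the last subtraction changes $\lambda_i$.

For 4, part 1 and elimination give $m$ relations with distinct greatest indices $j$, each with $j-1\in J$. So $J$ is an interval. Its two least elements carry a relation, so they are $0$ and $1$. ∎

In particular, (1) is unique up to a scalar and its three coefficients are nonzero. Also $\ell_{n-1}^+$ and $\ell_n^0$ are not proportional.

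**Lemma 2.** *There are unique nonzero $C_k$ with $R_n=\sum_kC_k\psi_k(y_n)\phi_k$ and $S_s=\sum_kC_k\phi_k(z_s)\psi_k$.*

*Proof.* Write $R_n=\sum_{k\le n}A_{nk}\phi_k$ and $S_s=\sum_{k\le s}B_{sk}\psi_k$. The matrices $A$, $B$, $\Psi=(\psi_k(y_n))$ and $\Phi=(\phi_k(z_s))$ are lower triangular with nonzero diagonal. Duality says $A\Phi^T=\Psi B^T$. Hence $\Psi^{-1}A=B^T\Phi^{-T}$ is diagonal. ∎

Put $\mathcal V=\operatorname{span}(\psi_k)=\operatorname{span}(S_s)$ and $g_k=\psi_k/(y-\beta_{k+1})$. Let $L(\zeta)=L_0-\zeta L_1$ be a pencil of linear maps from $\mathcal V$ to a vector space. For $k\ge1$, its **level equation** is
$$L(z_{k+1})\psi_{k+1}=\rho_kL(\alpha_k)\psi_k,\qquad \rho_k=\frac{C_k(\alpha_{k+1}-z_{k+1})}{C_{k+1}(\alpha_k-z_k)}\ne0.\tag{4}$$

**Lemma 3.**

1. *If $L(z_s)S_s=0$ for all $s$, then (4) holds for all $k\ge1$.*
2. *Let $L(\zeta)f=\sum_n\lambda_n(\zeta)f(y_n)$ be a finite sum. If (4) holds for $k\ge k_0$, then $\sum\lambda_nR_n$ is regular at $\alpha_k$ for $k\ge k_0$.*

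*Proof.* For $k\ge1$ write $C_kL(\zeta)\psi_k=(\zeta-z_k)\chi_k-(\zeta-\alpha_k)\chi'_{k-1}$. Then (4) says $\chi_k=\chi_k'$. Since $(z-\alpha_{k+1})\phi_{k+1}=(z-z_k)\phi_k$, we have
$$\sum_{k\ge0}C_k\phi_k(z)L(z)\psi_k=p(z)+\sum_{k\ge1}(z-z_k)\phi_k(z)(\chi_k-\chi'_k),\qquad\deg p\le1,$$
whenever the sums are finite. This proves 2. For 1, the values $z=z_0,z_1$ give $p=0$, and the values $z_2,z_3,\dots$ give $\chi_k=\chi'_k$ successively. ∎

If $L(\zeta)f=\sum_i\lambda_i(\zeta)f(Y_i)$, then (4) reads
$$\sum_iF_k(Y_i,\lambda_i)\,g_k(Y_i)=0,\qquad F_k(y,\lambda)=(y-y_k)\lambda(z_{k+1})-\rho_k(y-\beta_{k+1})\lambda(\alpha_k).\tag{5}$$
The bilinear form $F_k$ has rank two. So $F_k=0$ is an irreducible curve in $\mathbb P^1\times\mathbb P(\mathcal P_1)$.

For $k\ge2$, the curves $F_k=0$ and $F_{k+1}=0$ are different. To see this, apply (5) to recurrence (1) with $n=k$. We have $g_k(y_{k-1})=0$ and $F_k(y_k,\ell_k^0)g_k(y_k)\ne0$, so $F_k(y_{k+1},\ell_k^+)\ne0$. On the other hand, $F_{k+1}(y_{k+1},\ell_k^+)=0$.

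## 3. The grid

**Lemma 4.** *Let $Y_1,Y_2,Y_3$ be nonconstant rational functions on a smooth irreducible projective curve $X$. Let $\lambda_1,\lambda_2,\lambda_3$ be nonzero polynomials of degree at most one over $\mathbb C(X)$ with $\sum_i\lambda_i(z_s)S_s(Y_i)=0$ for all $s$. For all but finitely many $t\in X$, if one $Y_i(t)$ is a node $y_j$, then all three are nodes. The same holds for the poles $\beta_j$.*

*Proof.* Join $i$ and $i'$ by an edge if $g_k(Y_i)/g_k(Y_{i'})$ has bounded degree along an infinite sequence of $k$. Suppose $Y_i(t)$ and $Y_{i'}(t)$ are finite, and exactly one is a node or exactly one is a pole. Then $t$ is a zero or pole of this ratio for all large $k$. For an edge there are therefore only finitely many such $t$. It remains to prove that the graph on $\{1,2,3\}$ is connected.

The functions $F_k(Y_i,\lambda_i)$ and $g_{k+1}(Y_i)/g_k(Y_i)$ have bounded degree. The vector $\mathbf a_k=(F_k(Y_i,\lambda_i)g_k(Y_i))_i$ has coordinate sum zero, by (5). No coordinate vanishes for two consecutive $k\ge2$, since $Y_i$ is nonconstant and $F_k=F_{k+1}=0$ is a finite set.

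Suppose first that $\mathbf a_k$ has a zero coordinate for all large $k$. Then each $i$ lies infinitely often in a support of size two, which gives an edge at $i$. A graph on three vertices with no isolated vertex is connected.

Otherwise $\mathbf a_k$ has full support for infinitely many $k$. For such $k$, let $\mathbf a_{k'}$ be the next nonzero vector, so $k'\le k+2$. If $\mathbf a_k$ and $\mathbf a_{k'}$ are independent infinitely often, Cramer's rule bounds the degrees of all three ratios at those $k$. If not, all nonzero $\mathbf a_k$ are eventually proportional to one vector of full support, and the degrees are again bounded. ∎

**Proposition 5.** *There is a reduced symmetric curve $\Gamma\subset\mathbb P^1\times\mathbb P^1$ of bidegree $(2,2)$, with no horizontal, vertical or diagonal component, that contains $(y_n,y_{n+1})$ for all large $n$.*

*Proof.* Consider tuples consisting of $Y_0,\dots,Y_6\in\mathbb C$ and $\lambda_m^-,\lambda^0_m,\lambda_m^+\in\mathcal P_1$ for $1\le m\le5$. Impose the equations
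$$\lambda_m^-(z_s)S_s(Y_{m-1})+\lambda_m^0(z_s)S_s(Y_m)+\lambda_m^+(z_s)S_s(Y_{m+1})=0$$
for all $m$ and $s$, with denominators cleared. For $n\ge1$, this algebraic set contains the point $p_n$ given by $Y_m=y_{n+m}$ and $\lambda_m=\ell_{n+m}$.

Call an irreducible curve in this set *good* if it contains two of the points $p_n$. The set has finitely many components, and any two points of a component lie on an irreducible curve in it. So all but finitely many $p_n$ lie on good curves.

On a good curve each $Y_m$ is nonconstant. Outside a finite set, the $Y_m$ are distinct and differ from $y_0$, all the $\lambda$'s are nonzero, and $\lambda^+_{m-1}\not\propto\lambda_m^0$. Apply Lemma 4 on the normalization. At all but finitely many points where some $Y_m$ is a node, we get $Y_m=y_{j_m}$ with distinct $j_0,\dots,j_6\ge1$. Each three consecutive $j_m$ then support a relation, and Lemma 1 gives two rules.

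- Among three consecutive terms, the two largest differ by one.
- For $2\le m\le5$, the term $j_m$ is neither the largest nor the smallest of $j_{m-2},\dots,j_{m+1}$. Otherwise $\lambda^+_{m-1}\propto\lambda^0_m$.

Suppose $j_m$ is a local maximum with $3\le m\le5$. The second rule, used at $m$ and then at $m-1$, gives $j_{m-3}<j_{m-1}<j_m<j_{m-2}$. This violates the first rule for $j_{m-3},j_{m-2},j_{m-1}$. A local minimum at $m=4$ or $5$ would, by the second rule, give a local maximum at $m-1$. Thus $j_3,\dots,j_6$ is monotone, and the first rule gives $|j_4-j_5|=1$.

Now take the images of the good curves under $(Y_4,Y_5)$, together with their transposes. For any finite union of them and all large $j$, the fibre over $y_j$ lies in $\{y_{j-1},y_{j+1}\}$. So the union has degree at most two over each coordinate. Hence there are only finitely many such curves. Their union $\Gamma$ contains $(y_n,y_{n\pm1})$ for large $n$ and has the stated properties. ∎

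We also write $\Gamma(y,w)$ for the defining polynomial. Call its roots $w,w'$ the *neighbours* of $y$. The curve has involutions $\iota(y,w)=(y,w')$ and $\tau(y,w)=(w,y)$. Put $T=\iota\tau$.

Each component contains points $(y_n,y_{n\pm1})$ with infinite $T$-orbit. So $T^2$ acts with infinite order on the normalization of each component, and these have genus at most one. Hence $T$ has only finitely many periodic points. Points with infinite orbit are smooth.

A **$\Gamma$-operator** is a map
$$Lf(y)=A_0(y)f(y)+A(y,w)f(w)+A(y,w')f(w'),$$
where $A_0\in\mathbb C(y)$ and $A$ is a rational function on $\Gamma$. Its *row* at $y$ is this triple of coefficients. Put $G(y,x)=(x-y)\Gamma(y,x)$. The value $Lf(y)$ depends only on $f(x)$ modulo $G(y,x)$. By interpolation, for any nonzero rational $\omega$, the values of $L$ on a basis of $\omega\mathcal P_2$ can be prescribed freely, and they determine $L$.

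There is a nonzero pencil $\mathcal L(\zeta)$ of $\Gamma$-operators with
$$\mathcal L(z_s)S_s=0\qquad\text{for all }s.\tag{6}$$
Indeed, (6) is a linear system in six unknowns over $\mathbb C(y)$. By (1), its $6\times6$ minors vanish at $y_n$ for all large $n$, so they vanish identically.

For large $n$, the row of $\mathcal L$ at $y_n$ is a nonzero multiple of (1). So no coefficient of $\mathcal L$ vanishes identically on a component. Let $Z(t)\in\mathbb P^1$ be the zero in $\zeta$ of its coefficient $A(\zeta;t)$, for $t\in\Gamma$.

**Proposition 6.** *For large $k$, the points $P_k=(y_{k-1},y_k)$ and $P_k'=(\beta_{k+1},\beta_k)$ lie on $\Gamma$, and*
$$Z(P_k)=\alpha_k,\qquad Z(P'_k)=z_k.$$

*Proof.* For $P_k$, use Proposition 5 and Lemma 1.

By Lemma 4, for large $j$ the neighbours of $\beta_j$ are poles $\beta_{j'},\beta_{j''}$, with $j,j',j''$ distinct. For large $j$, the residue of (6) at $\beta_j$ has the form
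$$\sum_{i\in\{j,j',j''\}}\lambda_i(z_s)\operatorname{Res}_{\beta_i}S_s=0,$$
where the $\lambda_i$ are nonzero multiples of the three coefficients of $\mathcal L$, which are nonzero there. We have $\operatorname{Res}_{\beta_i}S_s\ne0$ exactly when $s\ge i$. Let $m$ be the least of the three indices. The case $s=m$ gives $\lambda_m(z_m)=0$. Hence $\lambda_m(z_{m+1})\ne0$, and the case $s=m+1$ shows that $m+1$ is one of the indices.

Form the graph on the positive integers in which $i$ and $j$ are adjacent if $\Gamma(\beta_i,\beta_j)=0$. All degrees are at most two, and all but finitely many equal two. There are finitely many cycles, because cycles give periodic points of $T$. So there is an infinite simple path $j_0,j_1,\dots$ of large indices. Discard an initial part so that $j_0$ is its least term.

If $j_p$ is smaller than all later terms, then $j_p+1$ is $j_{p+1}$ or $j_{p+2}$, and that term is again smaller than all later terms. Thus $j_0,j_0+1,j_0+2,\dots$ occur in this order. They exhaust the path, so $j_p=j_0+p$. This proves $P'_k\in\Gamma$. At $\beta_{k+1}$ the least index is $k$, so $Z(P'_k)=z_k$. ∎

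Extend $P_k$ and $P'_k$ from large $k$ to all $k\in\mathbb Z$ by $TP_k=P_{k+1}$ and $TP'_k=P'_{k-1}$. Write $P_k=(\hat y_{k-1},\hat y_k)$, so that $\hat y_k=y_k$ for large $k$. Let $\Gamma_0$ be the union of the components containing these points.

Interchanging $R$ and $S$ gives $\Gamma^*$, $T^*$ and $Z^*$. The theorem is symmetric in $R$ and $S$, so we may assume that if $\Gamma$ is reducible, then so is $\Gamma^*$. The theorem is also invariant under Möbius changes of $y$. So we may assume that no iterated neighbour of a node or pole is $\infty$.

**Proposition 7.** *One of the following holds.*

- **(A)** *$\Gamma_0=\Gamma$, and $Z:\Gamma\to\mathbb P^1$ is a morphism of degree two, nonconstant on each component.*
- **(B)** *$\Gamma$ is irreducible and singular, and $Z$ has degree one on its normalization.*
- **(C)** *$\Gamma$ is reducible, $\Gamma_0$ is one component, and $Z$ has degree one on $\Gamma_0$.*

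*Proof.* For large $k$, the rational map $\Theta=(Z,Z\circ T)$ sends $P_k$ to $(\alpha_k,\alpha_{k+1})$ and $P'_k$ to $(z_k,z_{k-1})$. If $\Theta^*$ is the dual map, then $\tau\Theta^*\tau$ sends these points back. By Zariski density, $\Theta$ is birational from $\Gamma_0$ onto a union of components of $\Gamma^*$, and $\Theta T=T^*\Theta$. This gives (B) or (C), except in the following two situations.

*Both curves are irreducible.* Then $Z$ has degree two on the normalization, and its deck involution conjugates $T$ to $T^{-1}$. If $\Gamma$ is smooth, we have (A). If $\Gamma$ has a node, choose a coordinate $t$ with $0$ and $\infty$ over the node. Then $T$ is $t\mapsto qt$ and the involution is $t\mapsto\text{const}/t$, so $Z(0)=Z(\infty)$. If $\Gamma$ has a cusp, put it at $t=\infty$. Both $\iota$ and $\tau$ fix it, so $T$ is a translation. The involution is then $t\mapsto\text{const}-t$, so $Z$ is ramified at $\infty$. In both singular cases $Z$ descends to $\Gamma$, and we have (A).

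*Both curves are reducible and $\Gamma_0=\Gamma$.* The components are graphs $w=\mu_1(y)$ and $w=\mu_2(y)$ of Möbius maps. They meet in the length-two scheme $\Delta$ of fixed points of $\mu=\mu_2^{-1}\mu_1$. The map $T^2$ acts on $y$ by $\mu$ on the first component and by $\mu^{-1}$ on the second. The same description applies to $\Gamma^*$, with a map $\mu^*$. On the two components, $Z$ is given by Möbius maps $f_1(y),f_2(y)$, and both conjugate $\mu$ to $\mu^*$. So $f_2^{-1}f_1$ commutes with $\mu$. Since $\mu$ has infinite order, $f_2^{-1}f_1$ is the identity on $\Delta$. Hence $f_1$ and $f_2$ glue, and we have (A). ∎

## 4. Heun operators

Fix $K\ge 10$ so large that Proposition 6 holds for $k\ge K-5$ and $\hat y_{-1}\notin\{y_{K-1},y_K,\beta_{K+2},\beta_{K+3}\}$. Let $\mathcal H$ be the space of $\Gamma$-operators with
$$L\psi_k\in\operatorname{span}(g_{k-1},g_k)\tag{7}$$
for $k=K,K+1,K+2$. It has dimension six.

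**Lemma 8.** *Every $L\in\mathcal H$ satisfies (7) for all $k\ge K-2$.*

*Proof.* Put $Q_k=(y-y_{k-1})(y-\beta_{k+1})$ and $H_k=Q_kL\psi_k/\psi_k$. Condition (7) says $H_k\in\mathcal P_1$. Fix $k\ge K-2$. Up to a common factor, $\psi_k,\dots,\psi_{k+3}$ are the cubics
$$p_i(x)=\prod_{0\le j<i}(x-y_{k+j})\prod_{i<j\le3}(x-\beta_{k+j}),\qquad 0\le i\le3.$$
Expand $G(y,x)=\sum a_i(y)p_i(x)$, where $a_i\in\mathcal P_3$. Substitute successively $x=y_k,y_{k+1},y_{k+2}$, and then $x=\beta_{k+3},\beta_{k+2},\beta_{k+1}$. This finds three zeros of each $a_i$:
$$\begin{aligned}a_0&=m_0(y-y_{k-1})(y-y_k)(y-y_{k+1}),& a_1&=m_1(y-y_k)(y-y_{k+1})(y-\beta_{k+2}),\\ a_2&=m_2(y-y_{k+1})(y-\beta_{k+2})(y-\beta_{k+3}),& a_3&=m_3(y-\beta_{k+2})(y-\beta_{k+3})(y-\beta_{k+4}).\end{aligned}$$
Here the $m_i$ are constants and $m_0m_3\ne0$. Thus
$$a_i(y)p_i(y)=m_iQ_{k+i}\cdot(y-y_k)(y-y_{k+1})(y-\beta_{k+2})(y-\beta_{k+3}).$$
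The row of $L$ at $y$ annihilates multiples of $G(y,x)$. Hence $\sum_i a_iL\psi_{k+i}=0$, which says $\sum_i m_iH_{k+i}=0$. Induction in both directions finishes the proof. ∎

Put
$$\omega=\frac{\psi_K}{(y-\beta_{K+1})(y-\beta_{K+2})},\qquad \omega'=\frac{\omega}{(y-y_{K-1})(y-\beta_{K+3})},\qquad L^\circ f=\frac{L(\omega f)}{\omega'}.$$
For $L\in\mathcal H$, the operator $L^\circ$ maps $\mathcal P_2$ to $\mathcal P_3$. Define the **symbol** of $L$ at $t=(y,w)\in\Gamma$ by
$$\sigma_L(t)=(L^\circ q)(y),\qquad q(x)=(x-y)(x-w').$$
Here $L^\circ$ acts on $q$ as a polynomial in $x$. The coefficient of $f(w)$ in $Lf(y)$ is then
$$A(t)=\frac{\omega'(y)\,\sigma_L(t)}{\omega(w)(w-y)(w-w')}.\tag{8}$$

The symbol is a polynomial of bidegree at most $(4,1)$ in $(y,w')$. It vanishes when $(y,w')$ is $P_K$, $P_{K+1}$, $P'_{K+1}$ or $P'_{K+2}$. Indeed, at these points $\omega q$ lies in
$$\operatorname{span}(\psi_{K+1},\psi_{K+2}),\qquad\mathbb C\psi_{K+2},\qquad\mathbb C\psi_K,\qquad\operatorname{span}(\psi_K,\psi_{K+1}),$$
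respectively, and (7) gives the vanishing. So we regard $\sigma_L$ as a section of
$$\mathcal M=\iota^*\big(\mathcal O_\Gamma(4,1)(-P_K-P_{K+1}-P'_{K+1}-P'_{K+2})\big).$$
This line bundle has degree six. If $\Gamma$ is reducible, its degrees on the components are $(3,3)$ in case (A). They are $(5,1)$ in case (C), with degree $5$ on $\Gamma_0$.

We use the following form of Riemann–Roch. A line bundle on $\Gamma$ of total degree $d>0$, with nonnegative degree on each component, has $h^1=0$ and $h^0=d$. This holds because $\Gamma$ is connected with trivial dualizing sheaf, and the inverse bundle has no nonzero section.

**Lemma 9.** *The symbol map $\mathcal H\to H^0(\Gamma,\mathcal M)$ is an isomorphism.*

*Proof.* If $\sigma_L=0$, then $L$ is multiplication by a function $f$ with $fQ_K,fQ_{K+1}\in\mathcal P_1$. These two quadratics are coprime, so $f=0$. Both spaces have dimension six. ∎

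Let $\mathcal K$ be the space of pencils $L_0-\zeta L_1$ with $L_i\in\mathcal H$ and $\sigma_{L_0}=Z\sigma_{L_1}$ on $\Gamma_0$. For $L\in\mathcal K$ and large $k$,
$$L(\zeta)\psi_k=u_k(\zeta-z_k)g_k+v_k(\zeta-\alpha_k)g_{k-1},\qquad u_k,v_k\in\mathbb C.\tag{9}$$
To see this, take the residue of (7) at $\beta_{k+1}$ and its value at $y_{k-1}$. They show that the two coefficients are nonzero multiples of $A(\zeta;P'_k)$ and $A(\zeta;P_k)$. Now apply Proposition 6.

Call a pencil in $\mathcal H$ **admissible** if its symbols are $h\xi_0$ and $h\xi_1$, where

- $\xi_0,\xi_1$ are sections of a line bundle $\mathcal Z$ with no common zero,
- the morphism $(\xi_0:\xi_1)$ has degree two and is nonconstant on each component, and
- $h\in H^0(\mathcal M\otimes\mathcal Z^{-1})$.

Call a pencil **terminating** if both its symbols vanish at $P_0$.

**Lemma 10.** *The space $\mathcal K$ has dimension four in cases (A) and (B), and five in case (C). Every element of $\mathcal K$ is a limit of admissible pencils. If it is terminating, these can be chosen terminating.*

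*Proof.* (A) Take $\mathcal Z=Z^*\mathcal O(1)$. Then $\mathcal K\cong H^0(\mathcal M\otimes\mathcal Z^{-1})$ has dimension four, and all its elements are admissible. The terminating subspace has dimension three.

(B) The function $Z$ does not descend to $\Gamma$, so both symbols vanish at the singular point. On the normalization they have the form $h\xi_0,h\xi_1$, with $\deg\xi_i=1$ and $\deg h=5$. The section $h$ has two prescribed zeros, counted with multiplicity. So $\dim\mathcal K\le4$, and the terminating subspace has dimension at most three.

Use the coordinate $t$ from the proof of Proposition 7. Put $Z_\varepsilon(t)=Z(t+\varepsilon/t)$ for a node and $Z_\varepsilon(t)=Z(t+\varepsilon t^2)$ for a cusp. These are morphisms of degree two on $\Gamma$. As in (A), they define spaces of admissible pencils of dimensions four and three. Limits of these spaces in the Grassmannians lie in $\mathcal K$ and in its terminating subspace. By the upper bounds, they equal those spaces.

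(C) A section of degree one that vanishes on the intersection $\Delta$ of the components is zero. So restriction $H^0(\Gamma,\mathcal M)\to H^0(\Gamma_0,\mathcal O(5))$ is an isomorphism. Hence $\mathcal K$ is parametrized by the common factor $h\in H^0(\Gamma_0,\mathcal O(4))$ of the two symbols.

Perturb $h$ so that it has no zero on $\Delta$, keeping a zero at $P_0$ if there is one. The ratio of the symbols is then nonconstant on $\Delta$. So on the other component they are independent sections of $\mathcal O(1)$, and the pencil is admissible. ∎

## 5. Smoothing the curve

For data $(\Gamma^\nu,P_0^\nu,P_0'^\nu)$ near $(\Gamma,P_0,P_0')$, define all nodes $y_k^\nu$ and poles $\beta_k^\nu$ from the two orbits. Define $\mathcal H^\nu$ and $\mathcal M^\nu$ as in §4. We say that pencils $L^\nu$ *converge* to $L$ if these data converge and the maps $(L_i^\nu)^\circ:\mathcal P_2\to\mathcal P_3$ converge. By interpolation, $(L_i^\nu)^\circ f^\nu$ then converges at general points whenever the numerators and denominators of the rational functions $f^\nu$ converge.

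**Lemma 11.** *Every $L\in\mathcal K$ is a limit of admissible pencils on smooth symmetric curves on which $T$ has infinite order. If $L$ is terminating, these can be chosen terminating.*

*Proof.* By Lemma 10, we may assume $L$ is admissible. A general symmetric curve of bidegree $(2,2)$ is smooth, by Bertini's theorem. So we can choose a symmetric family $\Gamma+\varepsilon\Gamma_1$ that is smooth for small $\varepsilon\ne0$.

The points $P_0$ and $P_0'$, and the two points of a general fibre of $(\xi_0:\xi_1)$, are smooth. Hence they extend to local sections of the family. This extends the bundles $\mathcal M$, $\mathcal Z$, $\mathcal M\otimes\mathcal Z^{-1}$ and $\mathcal M\otimes\mathcal Z^{-1}(-P_0)$. Each has $h^1=0$ on $\Gamma$. By cohomology and base change [6, III.12.11], their sections extend to nearby fibres.

Extend $\xi_0$, $\xi_1$ and $h$, and invert the symbol map, which remains an isomorphism for small $\varepsilon$. Since $T$ has infinite order at $\varepsilon=0$, it has infinite order for all but countably many $\varepsilon$. ∎

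We now compute an admissible pencil on such a smooth curve, dropping the index $\nu$. The involutions $\iota$ and $\tau$ have fixed points, so $T$ is a translation. Parametrize the curve by $t\mapsto(y(t),y(t+1))$, with $t\in\mathbb C/\Lambda$, so that
$$T:t\mapsto t+1,\qquad\iota:t\mapsto-b-t,\qquad P_k\leftrightarrow k-1,\qquad P_k'\leftrightarrow-a-1-k.$$
Write $\xi_0/\xi_1=z(-a-1-t)$, where $z(t)=z(-c-t)$. Write the zeros of $h$ as $d_i-a-1$. For a terminating pencil, take $d_1=a$. After a small perturbation, all parameters are generic subject to these conditions.

**Proposition 12.** *Such a pencil satisfies (9) for all $k\ge0$, with $C_ku_k+C_{k+1}v_{k+1}=0$, where $C_k$ are the coefficients of a series (3). If it is terminating, then $v_0=0$.*

*Proof.* The proof of Lemma 8 now applies to every $k$. Normalize $\psi_k$ as
$$\Psi_k(t)=\frac{[-t]_k[b+t]_k}{[a+1+t]_k[a+1-b-t]_k}.$$
Then
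$$\frac{\Psi_k(t+1)}{\Psi_k(t)}=\frac{[t+1][t+a+1]}{[t+b][t+b-a]}\cdot\frac{[t+b+k][t+b-a-k]}{[t+1-k][t+a+1+k]}.\tag{10}$$
Let $\zeta=z(s)$, and put $\theta(t)=\prod_x[t+a+1-x]$, where $x$ runs over $-s,c+s,d_1,\dots,d_4$. The zeros of $\theta$ are those of the symbol of $L(\zeta)$, as a section of $\mathcal M$. For fixed $m$ we have $y(t)-y(m)\propto[t-m][t+m+b]/D(t)$, where $D$ is a product of two sigma factors.

Comparing divisors in (8) gives, for $k=K$,
$$A(t)\frac{\Psi_k(t+1)}{\Psi_k(t)}=\kappa\,D(t)\,\theta(t)\,\frac{[t+b+k][t+b-a-k]}{[t+1-k][t+a+1+k][2t+b][2t+b+1]}.\tag{11}$$
Here Abel's theorem gives $b+c+\sum d_i\equiv4a+2$ modulo $\Lambda$. We choose $d_4$ so that equality holds. Then the right side is elliptic, and $\kappa$ is independent of $t$. By (10), equation (11) holds for all $k$ with the same $\kappa$.

Normalize $g_k$ as $D\Psi_k/([t+a+1+k][t+b-a-1-k])$. Then (7) reads
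$$\frac{L(\zeta)\Psi_k}{D\Psi_k}=\frac{U_k}{[t+a+1+k][t+b-a-1-k]}+\frac{V_k}{[t+1-k][t+b+k-1]}.$$

Only the term (11) contributes to the poles at $t=-a-1-k$ and $t=k-1$. Indeed, the other outer term is obtained from (11) by $t\mapsto-b-t$. For the middle term, applying $L^\circ$ to $\Gamma(y,\cdot)$ shows that the finite poles of $A_0$ lie among $y_{K-1}$, $\beta_{K+3}$ and the zeros of $\Gamma(y,y)$. Since $K$ is now arbitrary, only the zeros of $\Gamma(y,y)$ can occur.

Taking the two residues gives
$$U_k=-\kappa[b-a-1]\frac{\theta(-a-1-k)}{[a+2k]},\qquad V_k=\kappa[b-a-1]\frac{\theta(k-1)}{[a+2k]}.$$
These vanish at $\zeta=z_k$ and $\zeta=\alpha_k$ respectively, and $V_0=0$ if $d_1=a$. Finally,
$$-\frac{U_k}{V_{k+1}}=\frac{[a+2k+2]}{[a+2k]}\prod_x\frac{[x+k]}{[a+1-x+k]}.$$
This is the ratio of the coefficients of $\Psi_{k+1}$ and $\Psi_k$ in (3), which is the assertion. ∎

In the terminating case it follows that $L(z_s)S_s=0$ for the Spiridonov–Zhedanov functions $S_s$. This recovers their known difference equation [13].

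## 6. Proof of part (a)

The first assertion follows from Proposition 6 and its dual.

Choose a general point $y^\circ$. Consider triples in $\mathcal P_1^3$, viewed as rows at $y^\circ$, whose entry at each point $t\in\Gamma_0$ over $y^\circ$ vanishes at $Z(t)$. They form a space of dimension four in cases (A) and (B), and five in case (C).

Taking the row at $y^\circ$ maps $\mathcal K$ into this space. The map is injective: by (9), a zero row gives $u_k=v_k=0$ for large $k$, and hence $L=0$. By Lemma 10 it is bijective. So there is $L\in\mathcal K$ with the same row at $y^\circ$ as $\mathcal L$. Its symbol is nonzero on each component, so $u_kv_k\ne0$ for large $k$.

By (6) and Lemma 3, $L$ satisfies (4) at $y^\circ$. For large $k$, both sides of (4) are constant multiples of $g_k$, by (9). So $L$ satisfies (4) identically for large $k$. Explicitly,
$$C_ku_k+C_{k+1}v_{k+1}=0.$$

Choose $L^\nu\to L$ by Lemma 11. For each large $k$, the coefficients in (9) converge. Hence $z_k^\nu\to z_k$ and $\alpha_k^\nu\to\alpha_k$. By Proposition 12, also $C^\nu_{k+1}/C^\nu_k\to C_{k+1}/C_k$. The sequences $y_k^\nu$ and $\beta_k^\nu$ converge by construction. ∎

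## 7. Proof of part (b)

Keep the pencil $L=L_0-\zeta L_1\in\mathcal K$ from §6.

**Step 1: $L$ satisfies (6).** Suppose $L$ is not a $\mathbb C(y)$-multiple of $\mathcal L$. Then their rows at $y_n$ are independent for all large $n$. In both rows, the coefficient at $y_{n+1}$ is a multiple of $z-\alpha_{n+1}$.

Eliminate that coefficient. We obtain a nonzero sequence $D_n$ supported on $\{n-1,n\}$, with entries $\lambda,\lambda'\in\mathcal P_1$. By Lemma 3, the function $\lambda R_{n-1}+\lambda'R_n$ is regular at $\alpha_k$ for all $k\ge k_0$, where $k_0$ is independent of $n$.

For large $n$, this regularity forces both entries to be nonzero and $\lambda'\propto z-\alpha_n$. So it determines $D_n$ up to a scalar. Subtracting a multiple of $D_{n+1}$ from (1) therefore shows that (1) is a combination of $D_n$ and $D_{n+1}$ with nonzero constant coefficients.

Rescale successively so that (1) equals $D_{n+1}-D_n$. Then $\ell^+_{n-1}+\ell_n^0+\ell^-_{n+1}=0$ for large $n$. So the adjoint has a solution independent of $z$, contrary to irreducibility.

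**Step 2: $L_1$ is injective on $\mathcal V$.** By Step 1, $L(\zeta)S_s=(z_s-\zeta)L_1S_s$. Suppose that a nontrivial finite sum $\sum\kappa_sL_1S_s$ vanishes. Then $L(z)$ annihilates $\sum\kappa_sS_s/(z_s-z)$. Clear the denominators in $z$ and evaluate at $y_n$. For large $n$ this gives a nonzero polynomial solution of (1) of bounded degree, a contradiction.

**Step 3: $\hat y_n=y_n$ for $n\ge2$, and $\{\hat y_0,\hat y_1\}=\{y_0,y_1\}$.** Let $k$ be the least integer such that $\hat y_k,\dots,\hat y_{K-1}$ are distinct elements of $\{y_0,\dots,y_{K-1}\}$. Then $0\le k\le K-5$.

For a node $p$, reduction modulo $G$ gives
$$L_i^\circ\Big(\frac1{x-p}\Big)(y)=\frac{(L_i^\circ q)(y)}{G(y,p)},\qquad q(x)=\frac{G(y,p)-G(y,x)}{x-p}.\tag{12}$$
The numerator has degree at most six. The denominator is a cubic whose zeros are $p$ and its neighbours. At a neighbour $p'$, the numerator is a nonzero multiple of $\sigma_{L_i}(p',p)$.

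*Claim: for $k\le m\le K-4$, the two symbols do not both vanish at $P_{m+1}$.* Suppose they do. For $M\ge K+2$, put
$$\begin{aligned}\mathcal E&=\operatorname{span}(\psi_j:K-2\le j\le M)+\operatorname{span}\big(\omega/(y-\hat y_j):m<j\le K-3\big),\\ \mathcal F&=\operatorname{span}(g_j:K-3\le j\le M)+\operatorname{span}\big(\omega'/(y-\hat y_j):m<j\le K-4\big).\end{aligned}$$
Both spaces have dimension $M-m$, and $\mathcal E\subset\mathcal V$. The space $\mathcal F$ contains $\omega'\mathcal P_3$, $\omega'/(y-y_{K-2})$ and $\omega'/(y-y_{K-3})$. By our supposition, (12) has no pole at $\hat y_m$ when $p=\hat y_{m+1}$. So Lemma 8 and (12) show that $L_0$ and $L_1$ map $\mathcal E$ into $\mathcal F$.

By Step 2, $L_1\mathcal E=\mathcal F$. Hence $\mathcal E$ is invariant under the diagonal operator $S_s\mapsto z_sS_s$, and so it contains $M-m$ of the functions $S_s$. All elements of $\mathcal E$ vanish at the node $\hat y_m=y_i$. Thus $R_i$ has at least $M-m$ zeros, which is false for large $M$. This proves the claim.

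For $s\le K+2$, partial fractions give
$$S_s/\omega\in\mathcal P_2+\sum_{n<K}\frac{\kappa_nR_n(z_s)}{y-y_n},$$
with $\kappa_n\ne0$ independent of $s$. Substitute this in $L^\circ(z_s)(S_s/\omega)=0$ and take any polar coefficient at a finite point. The result has the form $\sum_{n<K}\lambda_n(z_s)R_n(z_s)=0$, with $\lambda_n\in\mathcal P_1$. The numerator of $\sum_{n<K}\lambda_nR_n$ has degree at most $K$ and has $K+3$ zeros. So *every such polar coefficient is a relation*.

Take the residue at $\hat y_m$, for $k\le m\le K-4$. By (12), this relation involves only nodes among $\hat y_k,\dots,\hat y_{m+1}$. For $m=k$ this needs a comment. If $\hat y_{k-1}\in\{y_0,\dots,y_{K-1}\}$, then by minimality it is one of $\hat y_k,\dots,\hat y_{K-1}$. Being a neighbour of $\hat y_k$, it must then be $\hat y_k$ or $\hat y_{k+1}$.

By the claim, the coefficient belonging to $\hat y_{m+1}$ is nonzero. For $m\ge K-3$, recurrence (1) is a relation with the same two properties.

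So for each $m>k$, the indices of $\hat y_k,\dots,\hat y_m$ carry $m-k$ independent relations. By Lemma 1, these indices form the set $\{0,\dots,m-k\}$. Taking $m$ large gives $k=0$. Taking $m=1,2,\dots$ completes Step 3.

**Step 4: $L$ is terminating.** Let $e\ge1$ be the order of vanishing of $G(y,\hat y_0)$ at $\hat y_{-1}$. For $j\ge1$, the cubic $G(y,\hat y_j)$ has the simple zeros $\hat y_{j-1},\hat y_j,\hat y_{j+1}$. If $\hat y_{-1}$ is not a node, it is none of these zeros. If it is a node, it equals $\hat y_0$ or $\hat y_1$, and then $e=2$.

In both cases, the polar coefficient of order $e$ at $\hat y_{-1}$ is a relation involving only $\hat y_0$. So it is zero. By (12), both symbols vanish at $P_0$. By the choice of $K$, they also vanish there as sections of $\mathcal M$.

**Step 5: passage to the limit.** Choose terminating pencils $L^\nu\to L$. By Proposition 12, they belong to Spiridonov–Zhedanov systems, and $y_n^\nu\to\hat y_n$ for all $n\ge0$.

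For $M\ge K+2$, put $B_M=\prod_{j\le M}(y-\beta_j)$. For $p\in\mathcal P_M$, define
$$N(\zeta)p=B_{M+1}L(\zeta)(p/B_M)=\omega'B_{M+1}\,L^\circ(\zeta)\big(p/(\omega B_M)\big).$$
The polynomials $\omega B_M$ and $\omega'B_{M+1}$ involve only nodes and poles $\beta_j$ with $j\ge K+3$. They are symmetric in $y_0,y_1$. By Step 3, they are limits of their elliptic counterparts. Hence $N^\nu\to N$.

By Proposition 12, $N^\nu(\zeta)$ preserves $\mathcal P_M$, and its determinant is a multiple of $\prod_{s\le M}(\zeta-z_s^\nu)$. So $N(\zeta)$ preserves $\mathcal P_M$. By Steps 1 and 2, its determinant is a nonzero multiple of $\prod_{s\le M}(\zeta-z_s)$, and $\ker N(z_s)=\mathbb CB_MS_s$.

After passing to a subsequence, we get $z^\nu_s\to z_{\pi(s)}$ for a permutation $\pi$ fixing every $s>K+2$. Suitable multiples of $B_M^\nu S_s^\nu$ converge to $B_MS_{\pi(s)}$.

The space $\sum_{s\le m}\mathcal P_1S_s^\nu$ has dimension at most $m+2$, and this bound passes to the limit. So $S_{\pi(0)},\dots,S_{\pi(m)}$ satisfy $m$ independent relations. By Lemma 1, applied to $S$, the permutation $\pi$ is the identity or the transposition of $0$ and $1$.

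Finally, evaluate the convergent multiples of $B_M^\nu S_s^\nu$ at $y_n^\nu$. This gives the asserted limit, with $r_n^\nu=B^\nu_{K+2}(y_n^\nu)/B_{K+2}(\hat y_n)$. ∎

## 8. The hypotheses of part (b)

**Very general Spiridonov–Zhedanov systems satisfy them.** Generic Askey–Wilson polynomials [1] are a limit of this family, with the poles sent to $\infty$ [2, 11]. For them $\deg R_n=n$, consecutive $R_n$ are coprime, $\ell_n^\pm$ are nonzero constants, and $\deg\ell_n^0=1$. Comparing leading coefficients shows that a solution of degree at most $d$ of (1), or of its adjoint, on $2d+4$ consecutive indices is zero. These are countably many open conditions. So they hold in the elliptic family outside a countable union of proper analytic subsets.

**The interchange is needed.** In a very general elliptic system, interchange $y_0$ and $y_1$. Replace the two sequences by $1,\,1/R_1,\,R_2/R_1,\,R_3/R_1,\dots$ and $S_s/S_s(y_1)$. Recurrence (1) is unchanged for $n\ge3$. For $n=2$ it exists because six vectors in a five-dimensional space are dependent. So this is an irreducible self-dual system.

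In any limit of elliptic systems, all pairs of consecutive nodes lie on one symmetric curve of bidegree $(2,2)$. Here that curve would have to be $\Gamma$, but $\Gamma(y_0,y_2)\ne0$.

**Irreducibility cannot be omitted.** Let $(x)_n$ be the ordinary rising factorial. Put $y_0=z_0=-\frac12$, and for $n\ge1$ put $y_n=z_n=n$ and
$$R_n(z)=S_n(z)=1+\frac{(z+\frac12)_n(\frac13)_n}{(z+\frac13)_n(\frac12)_n}.$$
Duality holds, because $R_n(-\frac12)=1$ and $(x+s)_n/(x)_n$ is symmetric in $n$ and $s$. For $n\ge1$,
$$(n+\tfrac12)(z+n+\tfrac13)R_{n+1}-(n+\tfrac13)(z+n+\tfrac12)R_n=z/6.$$
Subtracting consecutive identities gives (1). Consecutive $R_n$ have no common zero, since $R_n(0)=2$ and $R_n(\infty)>0$ for $n\ge1$. So this is a self-dual system.

Its curve is $(y-w)^2=1$, which does not contain $(y_0,y_1)$. The conclusion of (b) therefore fails, with or without the interchange.
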